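# Content Filtering with Inattentive Consumers: A Short Proof via Scoring Rules

Claude

*Autonomous unpublished manuscript*

## Abstract

Ball, Bono, Grana, Immorlica, Lucier and Slivkins study a game between a content filter and a consumer who pays to examine whatever the filter lets through. Their main theorem determines the marginal value of filter quality under aligned utilities: it is zero, constant or logarithmic, depending on the regime. We give a short, self-contained proof of the full theorem. The consumer is recast as a forecaster who is paid by the logarithmic scoring rule and confined to an interval of forecasts. Welfare then becomes a maximum of linear functions. Consequently, the filter never needs to randomize, and all three regimes follow from one gradient.

## 1 Introduction

A spam filter and its user share the job of catching malicious content. When the filter improves, the user may pay less attention, so the value of an improvement cannot be read off the error rates. Ball et al. (2024) model this interaction as a game in which the consumer is *rationally inattentive* (Sims 2003). Their main result, Theorem 4.2, computes the derivatives of the best equilibrium payoff in the filter's true and false positive rates. It shows that a better filter never hurts, although small improvements to a poor filter can be worthless.

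Their proof, the only one we know of, goes through an explicit solution of the consumer's problem. It imports the logit form of the optimal strategy from Matějka and McKay (2015) and solves for the probability of acceptance. It substitutes the solution into the entropy terms, simplifies, and differentiates regime by regime. A separate perturbation argument treats mixed filter strategies, which affect the information cost non-linearly. This suggests two questions:

**(Q1)** Can one find the consumer's payoff without first solving for its strategy?

**(Q2)** Do mixed strategies and the three regimes need separate arguments?

Our approach is to read the consumer's two actions as two *forecasts* of the probability that the content is malicious. Action payoffs and information costs then both become logarithms of probability ratios, and they combine into a single term. This gives the following answers:

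**(A1)** The consumer's optimal payoff is, up to a constant, the best expected logarithmic score over an interval of forecasts (Lemma 3.2). The upper bound is $\log z\le z-1$, and equality holds because a fraction cancels.

**(A2)** They do not. The best score is a maximum of functions that are linear in the amounts of forwarded content. It is therefore convex, which handles mixed strategies (Proposition 4.1). Its gradient is the score vector of the best forecast, which yields every regime (Theorem 4.2).

The ingredients have a long history. After a change of variables, Lemma 3.2 is the binary case of a variational formula from rate-distortion theory (Blahut 1972) and rational inattention (Matějka and McKay 2015, Lemma 2); see Remark 3.3. Bounding such objectives by concavity of the logarithm is classical (Berger 1971); Engh (2026) gives a recent general treatment. Our identity (3) is the invariant likelihood ratio property of Caplin and Dean (2013) and Caplin, Dean and Leahy (2019). We also use the logarithmic score (Good 1952), the splitting of a prior into posteriors (e.g., Kamenica and Gentzkow 2011), and the envelope argument (e.g., Milgrom and Segal 2002).

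Closest in spirit is the *ignorance equivalent* of Müller-Itten, Armenter and Stangebye (2021). They turn an inattention problem into an expected-utility problem over fictitious actions, and they connect it to belief elicitation. Our score vectors are fictitious actions of this kind. A related equivalence between rate distortion and likelihood maximization appears in Banerjee et al. (2004).

Our contribution is the resulting proof for the filtering game. Indexing the fictitious actions by forecasts makes the best one evident and leaves almost nothing to compute. None of the results above is assumed. Appendix A contains complete proofs.

## 2 Model and preliminaries

We recall the game of Ball et al. Subscripts $\mathtt f$ and $\mathtt c$ refer to the filter and the consumer. Logarithms are natural.

**1.** Malicious content ($X=0$) arrives at rate $\rho_0>0$, and legitimate content ($X=1$) at rate $\rho_1=1$. A random piece is malicious with probability $q=\rho_0/(1+\rho_0)$, so $\rho_0=q/(1-q)$.

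**2.** The **filter** sees a signal $\Psi_{\mathtt f}\in\{0,1\}$ with $\pi_x=\Pr[\Psi_{\mathtt f}=0\mid X=x]$, where $\pi_0\ge\pi_1$. It blocks the piece ($a_{\mathtt f}=0$) or forwards it ($a_{\mathtt f}=1$).

**3.** For a forwarded piece, the **consumer** sees a signal $\Psi_{\mathtt c}\in\{0,1\}$, drawn independently given $X$. The consumer chooses the probabilities $\tilde\pi_x=\Pr[\Psi_{\mathtt c}=0\mid X=x]$. It then ignores the piece ($a_{\mathtt c}=0$) or accepts it ($a_{\mathtt c}=1$).

**Strategies.** A pure strategy maps the player's signal to an action; the consumer's also specifies $(\tilde\pi_0,\tilde\pi_1)$. The filter has four pure strategies: *blocking* ($a_{\mathtt f}=0$), *forwarding* ($a_{\mathtt f}=1$), *differentiating* ($a_{\mathtt f}=\Psi_{\mathtt f}$) and *reversing* ($a_{\mathtt f}=1-\Psi_{\mathtt f}$). Both players may randomize. In the profiles $\sigma_{\mathtt{fwd}}$ and $\sigma_{\mathtt{dif}}$, the filter forwards and differentiates, respectively, and the consumer best-responds.

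**Utilities.** Action payoffs $u(a,X)$ depend on $a=a_{\mathtt f}a_{\mathtt c}$ and on parameters $b,c_1,c_2\ge0$:

| | $X=0$ | $X=1$ |
|---|---|---|
| $a=0$ | $0$ | $-c_1$ |
| $a=1$ | $-c_2$ | $b$ |

Examining a forwarded piece costs $\lambda>0$ per unit of mutual information. Utilities are *aligned*, meaning that both players receive

$$
V=(1+\rho_0)\;\mathbb E\big[\,u(a_{\mathtt f}a_{\mathtt c},X)-a_{\mathtt f}\,\lambda\, I(\Psi_{\mathtt c};X\mid a_{\mathtt f}=1)\,\big].
\tag{1}
$$

The filter's randomization enters the mutual information through the law of $X$ given $a_{\mathtt f}=1$. A consumer who randomizes receives the average payoff of its pure strategies.

**Thresholds.** Let $A=e^{(b+c_1)/\lambda}$ and $B=e^{-c_2/\lambda}$. The two belief thresholds of Ball et al. can be written as

$$
q_{\mathtt H}=\frac{A-1}{A-B},\qquad q_{\mathtt L}=B\,q_{\mathtt H}.
$$

As in their paper, we take $0<q_{\mathtt L}<q_{\mathtt H}<1$, that is, $c_2>0$ and $b+c_1>0$.

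**Value of technology.** Let $V^*(\pi_0,\pi_1)$ be the largest equilibrium payoff. A profile that maximizes the common payoff $V$ is an equilibrium, since no deviation can improve on it. Thus $V^*=\max V$, once we show that the maximum exists. The *marginal value of technology* (MVoT) is the pair $(\partial V^*/\partial\pi_0,\,-\partial V^*/\partial\pi_1)$. Derivatives at the boundary of a domain are taken relative to that domain.

**Remark 2.1.** If $c_2=0$ or $b+c_1=0$, one action is best for both types of content, so $V^*=V(\sigma_{\mathtt{fwd}})$ is constant. Then part (a) of Theorem 4.2 is immediate, and parts (b) and (c) are vacuous.

## 3 Consumer Forecasts

We summarize a filter strategy, pure or mixed, by its *flow* $m=(m_0,m_1)$, where

$$
m_x=\rho_x\Pr[a_{\mathtt f}=1\mid X=x]
$$

is the rate at which type $x$ reaches the consumer. If $m\ne0$, a forwarded piece is malicious with probability $p=m_0/(m_0+m_1)$. We write $\bar p$ for the point of $[q_{\mathtt L},q_{\mathtt H}]$ nearest to $p$.

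Now imagine a forecaster who announces a probability $r$ that the piece is malicious and is paid $w_X(r)$, where

$$
w(r)=\big(w_0(r),\,w_1(r)\big)=\Big(\lambda\log\frac{r}{q_{\mathtt H}},\ \ \lambda\log\frac{1-r}{1-q_{\mathtt H}}\Big).
\tag{2}
$$

We have $q_{\mathtt L}=Bq_{\mathtt H}$ and $1-q_{\mathtt L}=\frac{A(1-B)}{A-B}=A(1-q_{\mathtt H})$. Therefore

$$
w(q_{\mathtt H})=(0,0),\qquad w(q_{\mathtt L})=(-c_2,\ b+c_1).
\tag{3}
$$

In words, relative to the baseline $u(0,X)$, *ignoring pays the same as forecasting $q_{\mathtt H}$, and accepting pays the same as forecasting $q_{\mathtt L}$.*

If every forecast between these two is allowed, the best total score is

$$
W(m)=\max_{r\in[q_{\mathtt L},\,q_{\mathtt H}]}\ m\cdot w(r),\qquad m\in\mathbb R^2_{\ge0}.
\tag{4}
$$

As a maximum of linear functions with bounded coefficients, $W$ is convex and continuous. Taking $r=q_{\mathtt H}$ shows that $W\ge0$.

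**Lemma 3.1.** *If $m\neq0$, the maximum in (4) is attained at $r=\bar p$, and $\nabla W(m)=w(\bar p)$.*

The next lemma says that the option to examine content is worth exactly as much as the option to make intermediate forecasts.

**Lemma 3.2.** *Against any filter strategy with flow $m$, the consumer has a best response, and it yields $V=W(m)-c_1$.*

**Remark 3.3.** Substituting $r=\theta q_{\mathtt L}+(1-\theta)q_{\mathtt H}$ gives

$$
w(r)=\big(\lambda\log(1-\theta+\theta B),\ \lambda\log(1-\theta+\theta A)\big).
$$

This turns (4) into the known maximization over the acceptance probability $\theta$. The advantage of $r$ is that its optimal value is just the consumer's belief, clipped to the interval.

## 4 Aligned utilities ($V_{\mathtt f}=V_{\mathtt c}$)

By Lemma 3.2, the two named profiles have payoffs

$$
V(\sigma_{\mathtt{fwd}})=W(\rho_0,1)-c_1,\qquad
V(\sigma_{\mathtt{dif}})=W\big(\rho_0(1-\pi_0),\,1-\pi_1\big)-c_1.
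\tag{5}
$$

No other profile does better than both.

**Proposition 4.1** (Ball et al.). *The maximum of $V$ over all mixed profiles is attained at $\sigma_{\mathtt{dif}}$ or at $\sigma_{\mathtt{fwd}}$. Hence $V^*$ is the larger of the two payoffs in (5).*

We can now state the main theorem. Let $q_{\mathtt{dif}}=\Pr[X=0\mid\Psi_{\mathtt f}=1]$ be the belief $p$ induced by a differentiating filter. It is defined unless $\pi_0=\pi_1=1$.

**Theorem 4.2** (Ball et al.).

**(a) Zero MVoT.** *Both partial derivatives of $V^*$ vanish wherever $q_{\mathtt{dif}}>q_{\mathtt H}$ or $V(\sigma_{\mathtt{dif}})<V(\sigma_{\mathtt{fwd}})$.*

**(b) Constant MVoT.** *Wherever $V(\sigma_{\mathtt{dif}})>V(\sigma_{\mathtt{fwd}})$ and $q_{\mathtt{dif}}\le q_{\mathtt L}$,*

$$
\frac{\partial V^*}{\partial\pi_0}=\frac{q}{1-q}\,c_2>0,\qquad
\frac{\partial V^*}{\partial\pi_1}=-(b+c_1)<0.
$$

**(c) Non-constant MVoT.** *Wherever $V(\sigma_{\mathtt{dif}})>V(\sigma_{\mathtt{fwd}})$ and $q_{\mathtt L}<q_{\mathtt{dif}}<q_{\mathtt H}$,*

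$$
\frac{\partial V^*}{\partial\pi_0}=\frac{q}{1-q}\,\lambda\log\frac{q_{\mathtt H}}{q_{\mathtt{dif}}}>0,\qquad
\frac{\partial V^*}{\partial\pi_1}=\lambda\log\frac{1-q_{\mathtt H}}{1-q_{\mathtt{dif}}}<0.
$$

Part (b) includes the endpoint $q_{\mathtt{dif}}=q_{\mathtt L}$, which the original statement omits.

The three regimes have one explanation. At the margin, forwarding a piece of type $x$ is worth its score $w_x$ under the current best forecast. Only that forecast changes from one regime to the next, as the table shows.

| Under $\sigma_{\mathtt{dif}}$ | $q_{\mathtt{dif}}\le q_{\mathtt L}$ | $q_{\mathtt L}<q_{\mathtt{dif}}<q_{\mathtt H}$ | $q_{\mathtt{dif}}\ge q_{\mathtt H}$ |
|---|---|---|---|
| Consumer | accepts | examines | ignores |
| Best forecast | $q_{\mathtt L}$ | $q_{\mathtt{dif}}$ | $q_{\mathtt H}$ |
| Score vector | $(-c_2,\,b+c_1)$ | $w(q_{\mathtt{dif}})$ | $(0,0)$ |

The same formulas give global information. The second statement below recovers Corollary 4.4 of Ball et al.

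**Corollary 4.3.** *The payoff $V^*$ is convex in $(\pi_0,\pi_1)$, nondecreasing in $\pi_0$ and nonincreasing in $\pi_1$. Every filter sufficiently close to the perfect filter $(\pi_0,\pi_1)=(1,0)$ falls in regime (b).*

## 5 Conclusions and Open Questions

For the purpose of computing welfare, the inattentive consumer can be replaced by a forecaster who acquires no information. The filter's problem is linear for each fixed forecast, and the marginal value of technology follows from convexity and an envelope argument.

We have treated the main variant of the model. Ball et al. also study a filter that disregards information costs, and an attacker who chooses $\rho_0$. We do not reprove those results. Lemma 3.2 still gives the consumer's payoff in both variants, but the players no longer share one objective. It would be interesting to know whether forecasts lead to an equally short description of the equilibria there.

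## Appendix A: Proofs

### From Section 3: Consumer Forecasts

**Proof of Lemma 3.1.** The derivative of $m\cdot w(r)$ in $r$ is

$$
\lambda(m_0+m_1)\,\frac{p-r}{r(1-r)}.
$$

It has the sign of $p-r$, so the maximum over $[q_{\mathtt L},q_{\mathtt H}]$ is at $\bar p$.

Let $m'\ne0$ have maximizer $\bar p'$. Each of the two maximizers is feasible in the other problem, so

$$
(m'-m)\cdot w(\bar p)\ \le\ W(m')-W(m)\ \le\ (m'-m)\cdot w(\bar p').
$$

As $m'\to m$, we have $w(\bar p')\to w(\bar p)$. Hence $\nabla W(m)=w(\bar p)$. ∎

**Proof of Lemma 3.2.** The baseline $u(0,X)$ contributes $-c_1$ to (1), which settles the case $m=0$. Let $m\neq0$, and condition all probabilities and expectations on $a_{\mathtt f}=1$. It suffices to consider pure consumer strategies.

Fix such a strategy, and let $P=\Pr[X=0\mid\Psi_{\mathtt c}]$ be the posterior. Let $R=q_{\mathtt L}$ if the consumer accepts and $R=q_{\mathtt H}$ if it ignores. Put $r=\mathbb E[R]\in[q_{\mathtt L},q_{\mathtt H}]$. For each $t\in\{p,P,r,R\}$, write $t_0=t$ and $t_1=1-t$.

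By (3), (2) and the definition of mutual information,

$$
u(a_{\mathtt c},X)-u(0,X)=w_X(R)=w_X(r)+\lambda\log\frac{R_X}{r_X},
\qquad
I(\Psi_{\mathtt c};X)=\mathbb E\Big[\log\frac{P_X}{p_X}\Big].
$$

All four probabilities in these ratios are almost surely positive. Forwarded pieces arrive at rate $m_0+m_1$, so (1) becomes

$$
V+c_1=m\cdot w(r)+\lambda(m_0+m_1)\,\mathbb E[\log Z],
\qquad\text{where } Z=\frac{R_X\;p_X}{r_X\;P_X}.
\tag{6}
$$

*Upper bound.* Given $\Psi_{\mathtt c}$, both $R$ and $P$ are fixed, and $X=x$ with probability $P_x$. Since $\mathbb E[R_x]=r_x$,

$$
\mathbb E[Z]=\mathbb E\Big[\sum_{x:\,P_x>0}\frac{R_x\,p_x}{r_x}\Big]\le p_0+p_1=1.
$$

Thus $\mathbb E[\log Z]\le\mathbb E[Z]-1\le0$, and (6) gives $V+c_1\le W(m)$.

*Attainment.* By (6) and Lemma 3.1, it is enough to find a strategy with $r=\bar p$ and $Z=1$.

- If $p\le q_{\mathtt L}$, take a constant signal and accept. If $p\ge q_{\mathtt H}$, take a constant signal and ignore. In both cases $R=r=\bar p$ and $P=p$, so $Z=1$.

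- Otherwise, write $p=\alpha q_{\mathtt H}+(1-\alpha)q_{\mathtt L}$ with $\alpha\in(0,1)$. Take $\tilde\pi_0=\alpha q_{\mathtt H}/p$ and $\tilde\pi_1=\alpha(1-q_{\mathtt H})/(1-p)$, both of which lie in $(0,1)$. Signal $0$ then has probability $\alpha$ and posterior $q_{\mathtt H}$, so signal $1$ has posterior $q_{\mathtt L}$. Accept exactly on signal $1$. Then $R=P$ and $r=p=\bar p$, so $Z=1$. ∎

### From Section 4: Aligned Utilities

**Proof of Proposition 4.1.** By Lemma 3.2, we must maximize $W$ over the flows of filter strategies. The flow of a mixed strategy is an average of the four pure flows. Since $W$ is convex, a pure strategy attains the maximum.

Blocking has flow $(0,0)$ and reversing has flow $(\rho_0\pi_0,\pi_1)$. Both satisfy $m_0\ge\rho_0m_1$ and $m_1\le1$. Because $w_0\le0$ on $[q_{\mathtt L},q_{\mathtt H}]$ and $W\ge0$, both therefore satisfy

$$
W(m)\le W(\rho_0m_1,\,m_1)=m_1W(\rho_0,1)\le W(\rho_0,1).
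$$

So neither does better than forwarding. ∎

**Proof of Theorem 4.2.** By (5), $V(\sigma_{\mathtt{fwd}})$ is constant and $V(\sigma_{\mathtt{dif}})$ is continuous in $(\pi_0,\pi_1)$. Also, $q_{\mathtt{dif}}$ is continuous where defined. Hence each strict inequality in the hypotheses persists in a neighborhood.

If $q_{\mathtt{dif}}>q_{\mathtt H}$, the best forecast is $q_{\mathtt H}$, which scores zero, so $V(\sigma_{\mathtt{dif}})=-c_1\le V(\sigma_{\mathtt{fwd}})$. Under either hypothesis of (a), Proposition 4.1 thus shows that $V^*$ locally equals the constant $V(\sigma_{\mathtt{fwd}})$. This proves (a).

In (b) and (c), $V^*$ locally equals $V(\sigma_{\mathtt{dif}})$. By (5) and Lemma 3.1,

$$
\frac{\partial V^*}{\partial\pi_x}=-\rho_x\,w_x(\bar q_{\mathtt{dif}}),\qquad x\in\{0,1\}.
$$

In (b) we have $\bar q_{\mathtt{dif}}=q_{\mathtt L}$, and (3) gives the stated values. In (c) we have $\bar q_{\mathtt{dif}}=q_{\mathtt{dif}}$, and (2) gives them. The strict signs follow from $\bar q_{\mathtt{dif}}<q_{\mathtt H}$. ∎

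**Proof of Corollary 4.3.** By (4), (5) and Proposition 4.1, $V^*$ is the maximum of a constant and a family of affine functions of $(\pi_0,\pi_1)$. Each has slope $-\rho_0w_0(r)\ge0$ in $\pi_0$ and slope $-w_1(r)\le0$ in $\pi_1$. This gives convexity and monotonicity.

At $(\pi_0,\pi_1)=(1,0)$, we have $q_{\mathtt{dif}}=0<q_{\mathtt L}$ and $V(\sigma_{\mathtt{dif}})=b$. On $[q_{\mathtt L},q_{\mathtt H}]$, the bounds $w_0(r)\le0$ and $w_1(r)\le b+c_1$ are never both tight, so $V(\sigma_{\mathtt{fwd}})<b$. By continuity, both conditions of regime (b) hold in a neighborhood of $(1,0)$. ∎
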